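\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\d{\partial}
\def\ep{\varepsilon}
\def\sC{\mathscr C}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cF{\mathcal F}
\def\cD{\mathcal D}
\def\cM{\mathcal M}
\def\cK{\mathcal K}
\def\one{\mathbf 1}
\def\wt{\widetilde}
\renewcommand\div{\operatorname{div}}
\newcommand\supp{\operatorname{supp}}
\newcommand\br[1]{\langle #1\rangle}

\begin{document}
\title[Striated regularity for finite energy Boussinesq flows]{Striated regularity and exponential bounds for finite energy solutions of the Boussinesq system with no diffusion}
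\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the propagation of striated regularity for the viscous Boussinesq system with no heat diffusion in the plane. Danchin and Zhang obtained it for data in critical Besov spaces, with a triple exponential bound in time. We treat arbitrary $L^2$ data, for which the velocity need not be Lipschitz. The H\"older regularity of the transported vector field is preserved exactly wherever the field does not vanish, and may be lost at its zeros. In particular, $C^{1,\ep}$ temperature patches persist at finite energy. In a class that contains the one of Danchin and Zhang, we obtain the bound $\exp(Ct\sqrt{\log t})$, and the optimal bound $\exp(Ct)$ if the temperature is integrable. The latter comes from the fact that fluid particles have bounded mean speed.
\end{abstract}
\maketitle

\section{Introduction}

We consider the following system for a temperature $\theta$, a velocity $u=(u^1,u^2)$ and a pressure $\Pi$ on $\R_+\times\R^2$, where the viscosity has been scaled to $1$:
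\begin{equation}\tag{$B$}\label{B}
\left\{\begin{array}{l}
\d_t\theta+u\cdot\nabla\theta=0,\\
\d_tu+u\cdot\nabla u-\Delta u+\nabla\Pi=\theta e_2,\\
\div u=0,\\
(\theta,u)|_{t=0}=(\theta_0,u_0).
\end{array}\right.
\end{equation}
R.~Danchin and M.~Paicu \cite{DP} proved that any $(\theta_0,u_0)\in L^2$ with $\div u_0=0$ generates a unique global solution. We call such data and solutions \emph{of finite energy}. The velocity has a unique flow $\psi_t$ by the work of J.-Y.~Chemin and N.~Lerner \cite{CL}, but this flow need not be Lipschitz.

If $\theta_0=\one_{\cD_0}$, then $\theta(t)=\one_{\cD_t}$ with $\cD_t:=\psi_t(\cD_0)$. The \emph{temperature patch problem} asks whether $\d\cD_t$ is as regular as $\d\cD_0$. In Chemin's approach to vortex patches \cite{Che}, one follows a vector field tangent to the boundary. With the notation $\d_X:=X\cdot\nabla$, it evolves according to
\begin{equation}\label{X}
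\d_tX+u\cdot\nabla X=\d_Xu,\qquad X|_{t=0}=X_0.
\end{equation}
Regularity of $X$, and of the solution in the direction of $X$, is called \emph{striated regularity}.

Let $\sC^s:=B^s_{\infty,\infty}$ and $\omega:=\d_1u^2-\d_2u^1$, and fix $\ep\in]0,1[$ for the whole paper. R.~Danchin and X.~Zhang \cite[Theorem 1.1]{DZ} considered $u_0\in L^2$ and $X_0\in\sC^\ep$ such that, for some $q\in]1,\frac2{2-\ep}[$,
\begin{equation}\label{DZ}
\theta_0\in B^{\frac2q-1}_{q,1},\qquad \omega_0\in B^{\frac2q-2}_{q,1},\qquad
\d_{X_0}\theta_0\in\sC^{\ep-2},\qquad \div(X_0\omega_0)\in\sC^{\ep-3}.
\end{equation}
They proved that striated regularity persists, with
\begin{equation}\label{triple}
\|X(t)\|_{\sC^\ep}\le C\exp\bigl(\exp(\exp(Ct^4))\bigr),
\end{equation}
and deduced the persistence of $C^{1,\ep}$ patches. F.~Gancedo and E.~Garc\'ia-Ju\'arez \cite{GG} then gave another proof for patches when $u_0\in H^s$, $s>\ep$. For smoother velocities, they also treated $W^{2,\infty}$ and $C^{2,\ep}$ boundaries, and D.~Chae, Q.~Miao and L.~Xue \cite{CMX} reached $C^{k,\ep}$. All these works rely on the property $\nabla u\in L^1_{loc}(\R_+;L^\infty)$.

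As for large times, I.~Kukavica and W.~Wang \cite{KW} proved for $(\theta_0,u_0)\in H^1\times H^2$ that $\|\nabla\theta(t)\|_{L^2}\le Ce^{Ct}$ on the torus and on bounded domains. In the plane, where there is no Poincar\'e inequality, their bound is
\begin{equation}\label{KW}
\|\nabla\theta(t)\|_{L^2}\le C\exp\bigl(C(1+t)^{1+\beta}\log(2+t)\bigr),\qquad \beta=0.288\ldots
\end{equation}

We address two questions. Does the theorem of \cite{DZ} hold for all finite energy solutions? What is the true growth rate in \eqref{triple}? To measure striated regularity, we use the dyadic blocks $\Delta_j$ of Section \ref{s2} and set, for $j\ge0$,
\[
Q_j(t):=\sup_{|x-y|\le2^{-j}}|X(t,x)-X(t,y)|+4^{-j}\|\d_X\Delta_j(\theta,u)(t)\|_{L^\infty}+\int_0^t\|\d_X\Delta_ju\|_{L^\infty}\,ds.
\]
For bounded $X$, the property $Q_j(t)=O(2^{-j\ep})$ says in particular that $X(t)\in\sC^\ep$ and that Hypothesis \eqref{H} below holds at time $t$. We write $L^{2,1}$ for the Lorentz space.

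\begin{thm}\label{main}
Let $(\theta_0,u_0)$ be of finite energy, and let $X_0\in\sC^\ep$ satisfy
\begin{equation}\tag{$H$}\label{H}
\div(X_0\theta_0),\quad \div(X_0u_0^1),\quad \div(X_0u_0^2)\quad\hbox{belong to }\ \sC^{\ep-2}.
\end{equation}
Then \eqref{X} has a unique distributional solution in $L^\infty_{loc}(\R_+;L^\infty)$. It is continuous, $X(t,\psi_t(x))$ vanishes if and only if $X_0(x)$ does, and the following properties hold.
\begin{enumerate}
\item[(i)] For all $T>0$, we have $Q_j(t)\le C_T2^{-j\ep}e^{C_T\sqrt j}$ for $t\le T$ and $j\ge0$.
\item[(ii)] For all $T,\delta>0$, the $C^{0,\ep}$ norm of $X(t)$ on $\psi_t(\{|X_0|\ge\delta\})$ is bounded for $t\le T$.
\item[(iii)] If $u_0\in B^{-1}_{\infty,1}$ and $\theta_0\in L^{2,1}+L^\infty$, then there is a constant $C$ such that, for all $t\ge0$,
\[
\|X(t)\|_{\sC^\ep}+\sup_{j\ge0}2^{j\ep}Q_j(t)\le
\begin{cases}
Ce^{Ct}&\hbox{if }\theta_0\in L^1,\\
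Ce^{Ct\sqrt{\log(2+t)}}&\hbox{in general.}
\end{cases}
\]
\end{enumerate}
\end{thm}

The rates in (iii) come from the next statement, which involves no vector field.

\begin{thm}\label{long}
Let $(\theta_0,u_0)$ be of finite energy. If $\theta_0\in L^1$, then
\begin{equation}\label{speed}
\|\psi_t-{\rm Id}\|_{L^\infty}+\|u(t)\|_{L^2}^2+\int_0^t\|\nabla u\|_{L^2}^2\,ds\le C(1+t).
\end{equation}
If $u_0\in B^{-1}_{\infty,1}$ and $\theta_0\in L^{2,1}+L^\infty$, then
\begin{equation}\label{lip}
\int_0^t\|\nabla u\|_{L^\infty}\,ds\le
\begin{cases}
C(1+t)&\hbox{if }\theta_0\in L^1,\\
C(1+t)\sqrt{\log(2+t)}&\hbox{in general.}
\end{cases}
\end{equation}
The constants depend only on bounds for the data in the spaces involved.
\end{thm}

Let us comment on these statements.
\begin{itemize}
\item Item (iii) applies to all the data covered by \eqref{DZ} (see Remark \ref{compare}), and thus replaces \eqref{triple}. Likewise, \eqref{lip} lowers the exponent in \eqref{KW} to $t\sqrt{\log t}$, and to $t$ for integrable temperatures.
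\item Item (ii) holds because finite energy and regularity along $X$ together make $u$ Lipschitz wherever $X\ne0$. The picture resembles that of singular vortex patches \cite{Che}.
\item The embedding $\dot H^1\hookrightarrow L^\infty$ fails by a logarithm, which is the origin of the Stokes paradox. Inequality \eqref{speed} contains no logarithm, thanks to convection. For \emph{steady} Navier--Stokes flows, a gain of this kind is given by the basic velocity estimates of J.~Guillod, M.~Korobkov and X.~Ren \cite{GKR,KR}. Their results suggested ours. Our proof is different, and uses a least action problem at each scale.
\end{itemize}

Here is the consequence for patches.

\begin{cor}\label{patch}
Let $\cD_0$ be the interior of a $C^{1,\ep}$ Jordan curve. Let $\theta_0\in L^\infty$ vanish outside $\cD_0$, and let $u_0\in L^2$ be divergence free. Assume that $\div(X_0u_0^i)\in\sC^{\ep-2}$, $i=1,2$, for some $X_0\in\sC^\ep$ which is tangent to $\d\cD_0$ and does not vanish on it. This is the case if $u_0$ is of class $\sC^{\ep-1}$, for instance $H^\ep$, near $\d\cD_0$.

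Then $\d\cD_t$ is a $C^{1,\ep}$ Jordan curve for all $t\ge0$. Moreover, for a suitable regular parametrization $\gamma_0$ of $\d\cD_0$, we have $\|\psi_t\circ\gamma_0\|_{C^{1,\ep}}\le Ce^{Ct}$.
\end{cor}

The last theorem shows that these results are sharp in three respects.

\begin{thm}\label{sharp}
\begin{enumerate}
\item[(a)] There are data as in Theorem \ref{main}, with $\theta_0=0$ and $u_0\in B^0_{2,r}\subset B^{-1}_{\infty,r}$ for all $r>1$, such that $X(t)\notin\sC^\ep$ for all $t>0$.
\item[(b)] There are a smooth patch $\theta_0=\one_{\cD_0}$ and a velocity $u_0\in\bigcap_{s<\ep}H^s$ such that $\d\cD_t$ is not $C^{1,\ep}$ for any $t>0$.
\item[(c)] For any function $g$ with $g(t)=o(t)$ at infinity, there are data as in Theorem \ref{main}, with $u_0=0$ and $\theta_0\in L^1\cap L^{2,1}$, such that $\limsup_{t\to\infty}e^{-g(t)}\|X(t)\|_{\sC^\ep}=\infty$.
\end{enumerate}
\end{thm}

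Thus the conclusion $X(t)\in\sC^\ep$ of \cite{DZ} is false at finite energy, while its consequence for patches remains true. The exact Sobolev threshold for $C^{1,\ep}$ patches is $H^\ep$, and $e^{Ct}$ cannot be replaced in (iii) by any subexponential function.

We do not know whether the factor $\sqrt{\log t}$ is needed when $\theta_0\notin L^1$. Nor do we know whether a single patch can grow exponentially; see \cite{Park} for patches whose curvature and perimeter are unbounded in time. Higher dimensions and smoother boundaries are not considered here.

Section \ref{s2} collects notation and basic estimates. Theorems \ref{long} and \ref{main} are proved in Sections \ref{s3} and \ref{s4}. Section \ref{s5} deals with patches, and Section \ref{s6} with Theorem \ref{sharp}. The commutator estimates are postponed to the Appendix.

\section{Notation and basic estimates}\label{s2}

We write $\|\cdot\|_p$ for the $L^p(\R^2)$ norm and $D_t:=\d_t+u\cdot\nabla$. Let $\chi$ be smooth, radial, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. For $j\in\Z$, we set
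\[
S_j:=\chi(2^{-j}D),\qquad \Delta_j:=S_{j+1}-S_j,\qquad f_j:=\Delta_jf,\qquad \br x_j:=1+2^j|x|.
\]
The norm of $B^s_{p,r}$ is $\|S_0f\|_p+\|(2^{js}\|f_j\|_p)_{j\ge0}\|_{\ell^r}$. Bernstein inequalities (see \cite[Chap.~2]{BCD}) are used without mention.

A \emph{$j$-kernel} is a function $k$, possibly matrix valued, with spectrum in $\{|\xi|\le2^{j+2}\}$ and such that
\begin{equation}\label{kernel}
|k(x)|+2^{-j}|\nabla k(x)|\le4^j\br x_j^{-10}.
\end{equation}
Let $\PP$ be the Leray projector. For $t\ge0$, the kernel of $e^{t\Delta}\PP\Delta_j$ is $Ce^{-c4^jt}$ times a $j$-kernel. The kernel of $e^{t\Delta}\PP(S_{j+2}-S_{j-1})$, which maps $f_j$ to $e^{t\Delta}\PP f_j$, has the same pointwise bounds.

We use the following known facts.
\begin{itemize}
\item For finite energy data, \eqref{B} has a unique solution with $(\theta,u)\in C(\R_+;L^2)$ and $u\in L^2_{loc}(\R_+;H^1)$, and it satisfies the energy equality \cite{DP}. Data in $H^\infty:=\bigcap_sH^s$ give a solution in $C(\R_+;H^\infty)$ \cite{Chae}.
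\item The maps $\psi_t$ are measure preserving homeomorphisms, and transport equations with velocity $u$ are uniquely solved by the method of characteristics \cite{CL,DL}. In particular $\theta(t)=\theta_0\circ\psi_t^{-1}$.
\item The solution of the two-dimensional Navier--Stokes equations depends continuously, in the space $C([0,T];L^2)\cap L^2_T(H^1)$, on the datum in $L^2$ and on the force in $L^2_T(L^2)$. If the datum is in $H^s$ with $0<s\le1$, then the solution is in $L^\infty_T(H^s)\cap L^2_T(H^{1+s})$. These are the classical energy estimates, see e.g.\ \cite[Chap.~5]{BCD} and \cite[Section 2]{GG}.
\end{itemize}
The energy equality gives
\begin{equation}\label{energy}
\|u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2\,ds\le C_0(1+t)^2.
\end{equation}
From $D_t\omega-\Delta\omega=\d_1\theta$ we get $\frac d{dt}\|\omega\|_2^2+\|\nabla\omega\|_2^2\le\|\theta_0\|_2^2$. We integrate from a time in $]0,1[$ at which $\|\omega\|_2^2\le4C_0$ and find
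\begin{equation}\label{enstrophy}
\|\omega(t)\|_2^2+\int_1^t\|\nabla\omega\|_2^2\,ds\le C_0'\,t\qquad\hbox{for }t\ge1.
\end{equation}
Both constants depend only on the $L^2$ norms of the data.

Next, we introduce
\[
\beta_j:=\sum_{l\in\Z}2^{-|l-j|/2}\|\nabla u_l\|_2,\qquad\hbox{so that}\qquad \sum_{j\in\Z}\beta_j^2\lesssim\|\nabla u\|_2^2,
\]
and, for any $j$-kernel $k$, the commutator
\[
R_j(k):=S_ju\cdot\nabla(k*u)-k*(u\cdot\nabla u).
\]

\begin{lemma}
For $p\in\{2,\infty\}$ and $j\in\Z$, finite energy solutions satisfy
\begin{equation}\label{dyadic}
\|u_j\|_{L^\infty_T(L^p)}+4^j\|u_j\|_{L^1_T(L^p)}\lesssim\|\Delta_ju_0\|_p+\|\theta_j\|_{L^1_T(L^p)}+2^{j(1-\frac2p)}\int_0^T\beta_j^2\,dt.
\end{equation}
\end{lemma}
\begin{proof}
Fix $t$ and let $k_s$ be the kernel of $e^{(t-s)\Delta}\PP\Delta_j$. Then
\[
(\d_s+S_ju\cdot\nabla)(k_s*u)=k_s*(\theta e_2)+R_j(k_s).
\]
We integrate along the flow of $S_ju$ and use Lemma \ref{A2}. This yields
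\[
\|u_j(t)\|_p\lesssim e^{-c4^jt}\|\Delta_ju_0\|_p+\int_0^te^{-c4^j(t-s)}\bigl(\|\theta_j\|_p+2^{j(1-\frac2p)}\beta_j^2\bigr)ds,
\]
and \eqref{dyadic} follows.
\end{proof}

We denote by $c_j$ the right-hand side of \eqref{dyadic} for $p=2$. By \eqref{energy}, the sequence $(c_j)$ is in $\ell^2(\Z)$. We thus recover the following bounds, in the spirit of \cite{CL}:
\begin{equation}\label{loglip}
\int_0^T\|\nabla S_ju\|_\infty\,dt\le C_T\sqrt j,\qquad \int_0^T\|u-S_ju\|_\infty\,dt\le C_T2^{-j}\qquad(j\ge1).
\end{equation}

\begin{lemma}\label{stab}
If finite energy data $(\theta_0^n,u_0^n)$ tend weakly in $L^2$ to $(\theta_0,u_0)$, then $\psi^n\to\psi$ locally uniformly on $\R_+\times\R^2$. If the convergence is strong, then $\theta^n(t)\to\theta(t)$ in $L^2$ for all $t$, $u^n\to u$ in $C([0,T];L^2)\cap L^2_T(H^1)$, and $(c_j^n)\to(c_j)$ in $\ell^2$.
\end{lemma}
\begin{proof}
The bound \eqref{energy}, the Aubin--Lions lemma and uniqueness give $u^n\to u$ in $L^2_{loc}(\R_+\times\R^2)$ and $\theta^n(t)\rightharpoonup\theta(t)$ for all $t$. Hence $S_ju^n\to S_ju$ in $L^1_T(L^\infty_{loc})$. By \eqref{loglip}, the displacements are uniformly bounded, and Gronwall's lemma gives $\limsup_n|\psi^n-\psi|\lesssim2^{-j}e^{C_T\sqrt j}$, uniformly on compact sets. We then let $j\to\infty$.

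In the strong case, conservation of the $L^2$ norm gives the convergence of $\theta^n(t)$. That of $u^n$ follows from continuous dependence, and that of $(c_j^n)$ from its definition.
\end{proof}

We end with two remarks on directional derivatives. First, if $k$ is the kernel of $\Delta_j$, then
\[
\bigl(\Delta_j\div(Xf)-\d_Xf_j\bigr)(x)=\int\nabla k(x-y)\cdot\bigl(X(y)-X(x)\bigr)f(y)\,dy=O\bigl(2^{j(2-\ep)}\|X\|_{\sC^\ep}\|f\|_2\bigr).
\]
Therefore \eqref{H} is equivalent to
\begin{equation}\label{N0}
N_0:=\|X_0\|_{\sC^\ep}+\sup_{j\ge0}2^{j(\ep-2)}\|\d_{X_0}\Delta_j(\theta_0,u_0)\|_\infty<\infty.
\end{equation}
Second, one can freeze the vector field. Assume that $|X(x)-X(y)|\le m_l\br{x-y}_l$ for all $x,y$. Fix $x$ and let $e:=X(x)$. Then, for any smooth $g$,
\begin{equation}\label{freeze}
|\d_eg(y)|\le\|\d_Xg\|_\infty+m_l\br{x-y}_l|\nabla g(y)|.
\end{equation}
As $\d_e$ commutes with convolutions, any $k$ satisfying \eqref{kernel} with $j=l$ obeys
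\begin{equation}\label{freeze2}
|\d_e(k*f_l)(y)|\lesssim\bigl(\|\d_Xf_l\|_\infty+m_l4^l\|f_l\|_2\bigr)\br{x-y}_l.
\end{equation}

\begin{rmk}\label{compare}
Assume \eqref{DZ}. Bernstein inequalities give $u_0\in B^{-1}_{\infty,1}$ and $\theta_0\in L^{2,1}$, since $\|f_j\|_{L^{2,1}}\lesssim\|f_j\|_q^{q/2}\|f_j\|_\infty^{1-q/2}$. As $\frac2q+\ep>2$, the paraproduct estimates in \cite[Section 3]{DZ} give $\theta_0\div X_0\in\sC^{\ep-2}$ and $\|\d_{X_0}\Delta_j\omega_0\|_\infty\lesssim2^{j(3-\ep)}$. The Biot--Savart law and \eqref{freeze2} then yield \eqref{N0}.
\end{rmk}

\section{Long time estimates for the velocity field}\label{s3}

In this section we prove Theorem \ref{long}. Constants may depend on the norms of the data.

\subsection{The mean speed of the particles}

Let $\theta_0\in L^1\cap L^2$. By \eqref{energy} and \eqref{loglip}, the bound \eqref{speed} holds on bounded time intervals. We may thus move the origin of time to $t=1$, so that $\int_0^T\|\nabla\omega\|_2^2\,dt\lesssim T$ for $T\ge1$. Set
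\[
G(T):=T+\sup_{t\le T}\|u(t)\|_2^2+\int_0^T\|\nabla u\|_2^2\,dt.
\]
We claim that
\begin{equation}\label{claim}
\|\psi_T-{\rm Id}\|_\infty^2\lesssim T\,G(2T)\qquad\hbox{for }T\ge1.
\end{equation}
Let us admit this for a moment. The work of the force is
\[
\int_0^t\!\!\int\theta u^2\,dx\,ds=\int\theta_0(x)\,(\psi_t(x)-x)\cdot e_2\,dx.
\]
Hence the energy equality and \eqref{claim} show that $g(T):=G(T)/T$ satisfies $g(T)\le C\sqrt{g(2T)}$ for $T\ge1$, with $C\ge1$. By iteration, $g(T)\le C^2g(2^nT)^{2^{-n}}$. Since $g(T)\lesssim T$ by \eqref{energy}, letting $n\to\infty$ gives $g\le C^2$. Together with \eqref{claim}, this is \eqref{speed}.

To prove \eqref{claim}, we fix $x_0\in\R^2$ and $T\ge1$, and define the least action at scale $2^{-j}$ by
\[
A_j:=\min\Bigl\{\int_0^T|\dot y-S_ju(t,y)|^2\,dt\ :\ y\in H^1(0,T;\R^2),\ y(0)=x_0,\ y(T)=\psi_T(x_0)\Bigr\}.
\]
The minimum is attained, since $S_ju$ is bounded and continuous. Testing with the true trajectory gives
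\begin{equation}\label{A0}
A_0\le\int_0^T\|u-S_0u\|_\infty^2\,dt\lesssim\int_0^T\|\nabla\omega\|_2^2\,dt\lesssim T.
\end{equation}
Now let $j\le0$ be such that $\tau:=2^{-3j/2}\le T$. Let $y$ be a minimizer for $A_j$, and set
\[
U:=S_ju,\qquad w:=u_{j-1},\qquad P(t):=\dot y(t)-U(t,y(t)).
\]
Since $\|w\|_\infty\lesssim\beta_j$, testing $A_{j-1}$ with $y$ gives
\begin{equation}\label{rec}
A_{j-1}\le A_j+2I+C\int_0^T\beta_j^2\,dt\qquad\hbox{with}\qquad I:=\int_0^T|P(t)|\,|w(t,y(t))|\,dt.
\end{equation}
The term $I$ is linear in $w$, and we need a quadratic bound. We shall get it by following $w$ along the wake that $y$ leaves in the fluid.

\subsubsection*{First step: the wake is one-dimensional}
Let $z_t(\cdot)$ be the integral curve of $U$ such that $z_t(t)=y(t)$. Set
\[
\sigma(s,x):=\sup_{x'\ne x}\frac{|U(s,x)-U(s,x')|}{|x-x'|},\qquad \rho:=\sigma+\frac1\tau,
\]
and define $t^*\in]t,t+\tau]$ by $\int_t^{t^*}\rho(s,z_t(s))\,ds=1$. For $s\in[0,2T]$, let $\mu_s$ be the image under $t\mapsto z_t(s)$ of the measure $|P(t)|\,dt$ restricted to $\{t\in[0,T]:t\le s\le t^*\}$. Its total mass $|\mu_s|$ satisfies
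\begin{equation}\label{mass}
\int_0^{2T}|\mu_s|\,ds\le\tau\int_0^T|P|\,dt\le\tau(T+A_j).
\end{equation}
We claim that
\begin{equation}\label{growth}
\mu_s(B(x,r))\le2e^2r\qquad\hbox{for all }x\in\R^2,\ r>0.
\end{equation}
Let $t<t'$ be two times in the above set such that $z_t(s)$ and $z_{t'}(s)$ lie in $B(x,r)$. The integral of $\sigma$ along $z_t$ over $[t,s]$ is at most $1$. Gronwall's lemma, backward from $s$ to $t'$, thus gives $|y(t')-z_t(t')|\le2er$.

Put $\lambda:=2e^2r/(t'-t)$ and solve
\[
\dot{\wt y}=U(\cdot,\wt y)+\lambda\frac{\wt y-z_t}{|\wt y-z_t|},\qquad \wt y(t')=y(t'),
\]
backward in time until $\wt y$ meets $z_t$. At earlier times, set $\wt y:=z_t$. As long as $d:=|\wt y-z_t|$ is positive, we have $\dot d\ge\lambda-\sigma(\cdot,z_t)\,d$. If $d$ were positive on all of $[t,t']$, we would get
\[
2e^2r\ge e\,d(t')\ge d(t)+\lambda(t'-t)>2e^2r.
\]
So the curves do meet, and $\wt y(t)=y(t)$. Replacing $y$ by $\wt y$ on $[t,t']$ gives a competitor, whence $\int_t^{t'}|P|^2\le\lambda^2(t'-t)$ by minimality. The Cauchy--Schwarz inequality yields $\int_t^{t'}|P|\le2e^2r$. As $t$ and $t'$ were arbitrary, \eqref{growth} follows.

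\subsubsection*{Second step: bound for $I$}
If $k$ is the kernel of $\PP\Delta_{j-1}$, then
\[
F:=(\d_t+U\cdot\nabla)w=R_j(k)+\Delta w+k*(\theta e_2).
\]
For $s\in[t,t^*]$ we have $|w(t,y(t))|\le|w(s,z_t(s))|+\int_t^{t^*}|F(s',z_t(s'))|\,ds'$. We average this inequality with respect to $\rho(s,z_t(s))\,ds$, then integrate against $|P(t)|\,dt$. This gives
\[
I\le\int_0^{2T}\!\!\int\bigl(\rho|w|+|F|\bigr)\,d\mu_s\,ds.
\]
Thanks to \eqref{growth}, Lemmas \ref{A1} and \ref{A2} apply to $\mu_s$ and yield
\[
\|\sigma\|_{L^2(\mu_s)}\lesssim2^{j/2}\beta_j,\qquad
\|w\|_{L^2(\mu_s)}+4^{-j}\|\Delta w\|_{L^2(\mu_s)}\lesssim2^{-j/2}\beta_j,\qquad
\|R_j(k)\|_{L^1(\mu_s)}\lesssim\beta_j^2.
\]
Moreover, $\|k*(\theta e_2)\|_\infty\lesssim4^j\|\theta_0\|_1$ and $4^j\le1/\tau=2^{3j/2}$. Therefore
\[
\int\bigl(\rho|w|+|F|\bigr)\,d\mu_s\lesssim\beta_j^2+2^j\beta_j|\mu_s|^{1/2}+4^j|\mu_s|\lesssim\beta_j^2+4^j|\mu_s|.
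\]
Combining this with \eqref{rec} and \eqref{mass}, we obtain
\begin{equation}\label{rec2}
T+A_{j-1}\le(1+C2^{j/2})(T+A_j)+C\int_0^{2T}\beta_j^2\,dt.
\end{equation}

\subsubsection*{Third step: summation over the scales}
Let $J<0$ be the largest integer with $2^{-3J/2}>T$. The product $\prod_{j\le0}(1+C2^{j/2})$ is finite, so \eqref{A0} and \eqref{rec2} give $A_J\lesssim G(2T)$. Since $\|S_Ju\|_\infty\lesssim2^J\|u\|_2\le T^{-2/3}\|u\|_2$, we conclude that
\[
|\psi_T(x_0)-x_0|\le\sqrt{TA_J}+\int_0^T\|S_Ju\|_\infty\,dt\lesssim\sqrt{T\,G(2T)}.
\]
This proves \eqref{claim}, and thus \eqref{speed}.

\subsection{The Lipschitz norm}

For any set $E$ of finite measure, we have
\[
\sum_j2^{-j}\|\Delta_j\one_E\|_\infty\lesssim\sum_j2^{-j}\min(1,4^j|E|)\lesssim|E|^{1/2}.
\]
By the layer cake formula, $\sum_{j\ge0}2^{-j}\|\theta_j\|_\infty$ is thus controlled by the norm of $\theta$ in $L^{2,1}+L^\infty$, which is conserved. Hence \eqref{dyadic} with $p=\infty$ gives, for all $J\ge0$,
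\begin{equation}\label{high}
\int_0^T\|\nabla(u-S_Ju)\|_\infty\,dt\lesssim1+T+\sum_{j\ge J}\int_0^T\beta_j^2\,dt.
\end{equation}
Take $J=0$ and use $\|\nabla S_0u\|_\infty\lesssim\|\nabla u\|_2$. By \eqref{energy} and \eqref{speed}, we get \eqref{lip} for $t\le2$, and for all $t$ if $\theta_0\in L^1$.

In the general case, let $T\ge2$ and $T\le2^J<2T$. Since $\beta_j\lesssim2^{-j/2}\|\omega\|_{H^1}$, the right-hand side of \eqref{high} is $O(T)$, by \eqref{energy} on $[0,1]$ and \eqref{enstrophy} on $[1,T]$. As in the Brezis--Gallou\"et inequality \cite{BG},
\[
\|\nabla S_Ju\|_\infty\lesssim\sum_{l<J}2^l\|\omega_l\|_2\lesssim2^{-J}\|\omega\|_2+\sqrt J\,\|\nabla\omega\|_2.
\]
By \eqref{enstrophy}, the integral of this over $[1,T]$ is $O(T\sqrt{\log T})$. Theorem \ref{long} is proved. \qed

\section{Propagation of striated regularity}\label{s4}

\subsection{A priori estimates}

We consider a solution with data in $H^\infty$, a field $X_0\in\sC^\ep$, and $X(t):=(\d_{X_0}\psi_t)\circ\psi_t^{-1}$. Recall that $\d_X$ commutes with $D_t$. Fix an integer $J\ge0$ and let $\eta:=\frac12\min(\ep,1-\ep)$. We set
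\begin{gather*}
m_J:=2\|X\|_\infty,\qquad m_j:=\sup_{|x-y|\le2^{-j}}|X(x)-X(y)|\quad(j>J),\qquad y_j:=\|\d_Xu_j\|_\infty,\\
a_j:=\sum_{l\in\Z}2^{-\eta|l-j|}4^l\|u_l\|_2,\qquad M(f):=\sup_{j\ge J}\bigl(4^{-j}\|\nabla S_jf\|_\infty+\|f_j\|_2\bigr)\lesssim\|f\|_2.
\end{gather*}
Inequalities \eqref{freeze} and \eqref{freeze2} hold with these $m_l$, $l\ge J$.

The next proposition uses frequency dependent weights, as in the losing estimates for transport equations (see \cite{BC} and \cite[Chap.~3]{BCD}). Its main feature is that $\nabla S_ju$ is measured \emph{only on the support of $X$}.

\begin{prop}\label{apriori}
There exist $K\ge1$ and $\kappa>0$, depending only on $\ep$ and on a bound for $\|\theta_0\|_2$, with the following property. Let $v_j\in L^1(0,T)$ and $V_j(t):=\int_0^tv_j\,ds$ satisfy, on $[0,T]$ and for all $j\ge J$,
\begin{equation}\label{hyp}
M(u)\le\kappa,\qquad v_j\ge1+a_j+\|\nabla S_ju\|_{L^\infty(\supp X(t))},\qquad |V_{j+1}-V_j|\le\kappa.
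\end{equation}
Then, for $j\ge J$ and $t\le T$,
\[
m_j(t)+Q_j(t)\le K2^{J\ep}N_0\,w_j(t)\qquad\hbox{with}\qquad w_j:=2^{-j\ep}e^{KV_j}.
\]
\end{prop}

\begin{proof}
We require $K\kappa\le\eta\log2$, so that
\begin{equation}\label{weights}
\min(1,2^{l-j})\,w_l\le2^{-\eta|l-j|}w_j\qquad\hbox{and}\qquad \int_0^tv_jw_j\,ds\le\frac{w_j(t)}K\cdotp
\end{equation}
The implicit constants below do not depend on $K$, $\kappa$, $J$ or $T$. Let $N:=2^{J\ep}N_0$. Taking suprema over $j\ge J$ and $t\le T$, we define
\[
\cX:=\sup\frac{m_j}{w_j},\qquad \cY:=\sup\frac1{w_j(t)}\int_0^ty_j\,ds,\qquad \cF(f):=\sup\frac{\|\d_Xf_j\|_\infty}{4^jw_j}\quad\hbox{for }f=\theta,u.
\]
These quantities are finite because the solution is smooth. We also set
\[
E_j:=\sum_{l\ge J}\min(1,2^{l-j})\,y_l+v_jw_j\cX.
\]
By \eqref{weights},
\begin{equation}\label{intE}
\int_0^tE_j\,ds\lesssim w_j(t)\bigl(\cY+\cX/K\bigr).
\end{equation}

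\emph{Bound for $X$.} We have $\|D_tX\|_\infty=\|\d_Xu\|_\infty\le E_J$. For $j\ge J$, Lemma \ref{A3} gives
\[
\|D_t\Delta_jX\|_\infty=\|[u\cdot\nabla,\Delta_j]X+\Delta_j\d_Xu\|_\infty\lesssim E_j.
\]
Now $m_j\lesssim2^{J-j}\|X\|_\infty+\sum_{l\ge J}\min(1,2^{l-j})\|\Delta_lX\|_\infty$. Integrating along the flow and using \eqref{weights} and \eqref{intE}, we get
\begin{equation}\label{e1}
\cX\lesssim N+\cY+\cX/K.
\end{equation}

\emph{Bound for $\theta$.} We have $D_t\d_X\theta_j=\d_X[u\cdot\nabla,\Delta_j]\theta$ and $M(\theta)\lesssim1$. Lemma \ref{A3} thus gives
\begin{equation}\label{e2}
\cF(\theta)\lesssim N+\cY+\bigl(\cX+\cF(\theta)\bigr)/K.
\end{equation}

\emph{Bound for $u$.} Let $k_s$ be the kernel of $e^{(t-s)\Delta}\PP\Delta_j$. Then
\[
D_s\d_X(k_s*u)=\d_X[u\cdot\nabla,k_s*]u+\d_X\bigl(k_s*(\theta e_2)\bigr).
\]
We bound the commutator by Lemma \ref{A3}. The last term and the value at $s=0$ are bounded by \eqref{freeze2} with $y=x$. As $v_j\ge1$, we obtain
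\[
4^{-j}y_j(t)\lesssim e^{-c4^jt}2^{-j\ep}N+\int_0^te^{-c4^j(t-s)}\Bigl(\kappa E_j+v_jw_j\bigl(\cF(u)+\cF(\theta)+\cX\bigr)\Bigr)ds.
\]
Using this both pointwise and integrated in time, we find
\begin{equation}\label{e3}
\cF(u)+\cY\lesssim N+\kappa\cY+\bigl(\cF(u)+\cF(\theta)+\cX\bigr)/K.
\end{equation}
For $K$ large, \eqref{e1} and \eqref{e2} give $\cX+\cF(\theta)\lesssim N+\cY$. We insert this in \eqref{e3}, enlarge $K$ if necessary, and then take $\kappa$ small. All four quantities are then $O(N)$, as claimed.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Let $(\theta^n,u^n)$ be the solution with data $(S_n\theta_0,S_nu_0)$, and let $X^n$ be the corresponding evolution of $X_0$. By \eqref{freeze2}, the quantity $N_0$ for these data is bounded uniformly in $n$. So are the norms that enter Theorem \ref{long}. In the first three steps we drop the index $n$, and all the bounds are uniform in $n$.

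\subsubsection*{First step: item (i)}
Fix $T$. By \eqref{dyadic},
\[
\sup_{t\le T}M(u)+\sup_{j\ge J}\int_0^Ta_j\,dt\lesssim\sup_{j\ge J}\sum_l2^{-\eta|l-j|}c_l.
\]
Lemma \ref{stab} shows that the right-hand side tends to $0$ as $J\to\infty$, uniformly in $n$. Take $v_j:=1+a_j+\|\nabla S_ju\|_\infty$. Then $|v_{j+1}-v_j|\lesssim a_j$, so \eqref{hyp} holds as soon as $J\ge J_T$, for some $J_T\ge1$. By \eqref{loglip}, $V_j\le C_T\sqrt j$. Proposition \ref{apriori} thus bounds $\|X\|_\infty$ and gives (i) for $j\ge J$. For $0\le j<J$, we use the trivial estimate
\begin{equation}\label{low}
Q_j(t)\lesssim4^J(1+t)^2\|X\|_{L^\infty_t(L^\infty)}.
\end{equation}

\subsubsection*{Second step: item (ii)}
By (i), we have $m_j+\int_0^Ty_j\,dt\le C2^{-j\ep/2}$. Since
\[
|D_tX|\le\|\nabla S_ju\|_\infty|X|+\sum_{l\ge j}y_l,
\]
Gronwall's lemma gives, for all $s,t\in[0,T]$ and $j\ge1$,
\begin{equation}\label{zeros}
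|X(s,\psi_s(x))|\le e^{C\sqrt j}\bigl(|X(t,\psi_t(x))|+C2^{-j\ep/2}\bigr).
\end{equation}
Taking $s=0$ and $j$ large, we find $\delta'>0$ such that $|X(t)|\ge\delta'$ on $\psi_t(\{|X_0|\ge\delta/2\})$.

Let us show that $u$ is Lipschitz there. Let $e:=X(t,x)$ satisfy $|e|\ge\delta'$, and let $\Sigma$ be the segment with origin $x$, direction $e$ and length $L2^{-j}$, where $L\ge1$. Lemma \ref{A1} for the length measure on $\Sigma$ gives
\[
\min_\Sigma|\nabla u_j|\lesssim(L2^{-j})^{-1/2}\,2^{j/2}\|\nabla u_j\|_2\lesssim L^{-1/2}a_j.
\]
On the other hand, $|\d_e\nabla u_j|\lesssim2^jL(y_j+m_ja_j)$ on $\Sigma$, by \eqref{freeze2}. Hence
\[
|\nabla u_j(t,x)|\lesssim L^{-1/2}a_j+\frac{L^2}{\delta'}(y_j+m_ja_j).
\]
For $L=2^{j\ep/5}$, the time integral of the right-hand side is $O(2^{-j\ep/10})$. Therefore
\[
\Lambda(t):=\|\nabla S_Ju\|_\infty+\sum_{j\ge J}\ \sup_{\{|X(t)|\ge\delta'\}}|\nabla u_j|
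\]
is bounded in $L^1(0,T)$.

Let $\zeta:\R_+\to[0,1]$ be Lipschitz, equal to $0$ on $[0,\delta/2]$ and to $1$ on $[\delta,\infty[$. The field $\wt X_0:=\zeta(|X_0|)X_0$ satisfies \eqref{N0}. Its evolution is $\wt X=\bigl(\zeta(|X_0|)\circ\psi_t^{-1}\bigr)X$, which is supported in $\{|X|\ge\delta'\}$. We can thus apply Proposition \ref{apriori} to $\wt X$ with $v_j:=1+a_j+\Lambda$. Now $V_j$ is bounded independently of $j$, so $\wt X$ is bounded in $L^\infty_T(\sC^\ep)$. As $\wt X=X$ on $\psi_t(\{|X_0|\ge\delta\})$, we get (ii).

\subsubsection*{Third step: item (iii)}
Let $T\ge1$. On $[1,T]$, we have $a_j\lesssim\|\nabla\omega\|_2$, and $M(u)\lesssim2^{-J}\|\omega\|_2\lesssim2^{-J}\sqrt T$ by \eqref{enstrophy}. Hence \eqref{hyp} holds for some $J\ge J_1$ with $2^J\le C\sqrt T$, if we take
\[
v_j:=1+C\|\nabla u\|_\infty+a_j\one_{[0,1]}+C\|\nabla\omega\|_2\one_{]1,T]}.
\]
By \eqref{enstrophy}, $V_j(T)\lesssim T+\int_0^T\|\nabla u\|_\infty\,dt$ for all $j\ge J$. Item (iii) now follows from Proposition \ref{apriori}, \eqref{low} and \eqref{lip}.

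\subsubsection*{Fourth step: passing to the limit}
For fixed $j$, Equation \eqref{X} shows that $\d_tS_jX^n$ is bounded in $L^2_T(L^\infty)$. Together with (i), this makes $(X^n)$ equicontinuous on $[0,T]\times\R^2$. A subsequence thus converges locally uniformly to some $X$. By Lemma \ref{stab} and lower semicontinuity, $X$ solves \eqref{X} and satisfies (i), (ii), (iii) and \eqref{zeros}. Letting $j\to\infty$ in \eqref{zeros} gives the statement about zeros.

For any bounded solution, $\d_Xu$ is in $L^2_T(L^2)$. Such a solution therefore satisfies the linear differential equation $\dot X=X\cdot\nabla u$ along almost every trajectory. As $\nabla u$ is integrable along almost every trajectory, uniqueness follows. \qed

\medskip
The same limit shows that integral curves are transported: for any $C^1$ curve $\gamma$,
\begin{equation}\label{curves}
\gamma'=X_0(\gamma)\quad\Longrightarrow\quad(\psi_t\circ\gamma)'=X(t,\psi_t\circ\gamma).
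\end{equation}

\section{The temperature patch problem}\label{s5}

Let us prove Corollary \ref{patch}. Since $\|\nabla\Delta_j\theta_0\|_\infty\lesssim2^j$, the condition on $\theta_0$ in \eqref{N0} holds, and Theorem \ref{main} applies. Parametrize $\d\cD_0$ by a periodic function $\gamma_0$ such that $\gamma_0'=X_0(\gamma_0)$. Then $\gamma_t:=\psi_t\circ\gamma_0$ parametrizes the Jordan curve $\d\cD_t$, and $\gamma_t'=X(t,\gamma_t)$ by \eqref{curves}. On $\d\cD_t$, the field $X(t)$ does not vanish and is $C^{0,\ep}$, by (ii). So $\gamma_t$ is a regular $C^{1,\ep}$ parametrization, with locally bounded norm.

For large times we restart from $t=1$, and extend the restriction of $X(1)$ to $\d\cD_1$ into a field of $\sC^\ep$. We have $\theta(1)\in L^1\cap L^\infty$ and $u(1)\in H^1\subset B^{-1}_{\infty,1}\cap\sC^{\ep-1}$, so that \eqref{N0} holds. Item (iii), \eqref{curves} and \eqref{speed} give $\|\gamma_t\|_{C^{1,\ep}}\le Ce^{Ct}$.

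Finally, assume that $\phi u_0\in\sC^{\ep-1}$ for some $\phi\in C_c^\infty$ equal to $1$ near $\d\cD_0$. Let $X_0\in\sC^\ep$ be an extension of the unit tangent vector, supported in $\{\phi=1\}$. Then $X_0u_0^i=X_0\phi u_0^i$, and $\|\nabla\Delta_j(\phi u_0)\|_\infty\lesssim2^{j(2-\ep)}$. The identity preceding \eqref{N0} gives $\div(X_0u_0^i)\in\sC^{\ep-2}$. \qed

\section{Optimality}\label{s6}

This section contains the proof of Theorem \ref{sharp}. In (a) and (b), the temperature is bounded and $u_L:=e^{t\Delta}u_0=\nabla^\perp\Psi$ is explicit, where $\nabla^\perp:=(-\d_2,\d_1)$. If $k$ is the kernel of $\PP\Delta_j$, the remainder $\bar u:=u-u_L$ satisfies
\[
(\d_t-\Delta)\bar u_j=R_j(k)-S_ju\cdot\nabla u_j+k*(\theta e_2),\qquad \bar u_j(0)=0.
\]
By Lemma \ref{A2}, we have for $j\ge0$
\begin{equation}\label{rem}
\|\nabla\bar u_j\|_{L^1_T(L^\infty)}\lesssim\int_0^T\beta_j^2\,dt+2^{-j}\|S_ju\|_{L^\infty_T(L^\infty)}\|\nabla u_j\|_{L^1_T(L^\infty)}+2^{-j}T\|\theta_0\|_\infty.
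\end{equation}
The part $S_0\bar u$ is bounded with all its derivatives. We set $\tau_n:=4^{-n}$. If $W$ is a Schwartz function with mean zero and $W^{(n)}:=2^nW(2^n\cdot)$, a look at the Fourier transform shows that
\begin{equation}\label{atoms}
\|\Delta_jW^{(n)}\|_2+4^{-j}\br x_j|\nabla\Delta_jW^{(n)}(x)|\lesssim2^{-|j-n|}.
\end{equation}

\subsection{Loss of regularity at a zero of $X$}
Take $\theta_0:=0$, $X_0:=\min(1,|x|^\ep)\,e_1$ and
\[
\Psi(t,x):=-\sum_{n\ge1}\frac1n\,\frac{\tau_n^2\,x_1x_2}{(\tau_n+t)^3}\,e^{-\frac{|x|^2}{4(\tau_n+t)}}.
\]
Then $u_0$ has the form $\sum n^{-1}W^{(n)}$. By \eqref{atoms}, it belongs to $B^0_{2,r}$ for all $r>1$, and \eqref{N0} holds. The middle term of \eqref{rem} is $O(c_j\sum_{l<j}2^{l-j}c_l)$, which is summable in $j$. Hence $\nabla\bar u\in L^1_T(L^\infty)$.

By uniqueness, the solution is invariant under the reflections in both axes. So $\bar u(t,0)=0$ and $\psi_t(b,0)=(h(t,b),0)$ with $h(t,0)=0$. For $b>0$, we get
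\[
\log\frac{h(t,b)}b\ge-C+\sum_{n\ge1}\frac1n\int_0^t\frac{\tau_n^2}{(\tau_n+s)^3}\,e^{-\frac{h(s,b)^2}{4(\tau_n+s)}}\,ds.
\]
As $\sum1/n=\infty$, Fatou's lemma gives $h(t,b)/b\to\infty$ when $b\to0$, for any $t>0$.

By \eqref{curves}, $X(t,h,0)=b^\ep\d_bh\,e_1$ for $0<b<1$, and we know that $X(t,0)=0$. If $X(t)$ were in $\sC^\ep$, we would have $h^{-\ep}\d_bh\le Cb^{-\ep}$, hence $h\le C'b$. This contradiction proves (a).

\subsection{Loss of regularity of a patch}
Let $\cD_0$ be smooth, bounded, simply connected and symmetric in the vertical axis, with $[-1,1]\times\{0\}\subset\d\cD_0$. Take
\[
\Psi(t,x):=\sum_{n\ge1}n2^{-n\ep}\,\frac{\tau_n^{3/2}\,x_1}{(\tau_n+t)^2}\,e^{-\frac{|x|^2}{4(\tau_n+t)}}.
\]
By \eqref{atoms}, $u_0\in H^s$ for all $s<\ep$. Fix $T>0$ and $\frac\ep2<s<\min(\ep,\frac12)$. From $u\in L^\infty_T(H^s)\cap L^2_T(H^{1+s})$ and \eqref{dyadic}, we get for $j\ge0$
\[
\int_0^T\beta_j^2\,dt\lesssim2^{-2js},\qquad \|S_ju\|_{L^\infty_T(L^\infty)}\lesssim2^{j(1-s)},\qquad \|\nabla u_j\|_{L^1_T(L^\infty)}\lesssim2^{-js}.
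\]
So $\nabla u\in L^1_T(L^\infty)$, the maps $\psi_t$ are $C^1$ diffeomorphisms, and $\bar u\in L^1_T(C^{1,\ep})$ by \eqref{rem}.

By symmetry, $\psi_t(0)=(0,h(t))$, and $|h(t)|\lesssim\sqrt t$ since $u\in L^2_T(L^\infty)$. For $b=2^{-n}$, write $\psi_t(b,0)=(p(t),h(t)+d(t))$. As $u^1$ vanishes on the vertical axis, $p$ is comparable to $b$. As $\bar u^2$ is even in $x_1$, we have
\[
\dot d=\alpha(t)\,d+u_L^2(t,p,h)-u_L^2(t,0,h)+O\bigl(\|\bar u\|_{C^{1,\ep}}b^{1+\ep}\bigr)\qquad\hbox{with }|\alpha|\le\|\nabla u\|_\infty.
\]
Let $\varphi(z):=1-(1-2z)e^{-z}$, which is positive for $z>0$. Then
\[
u_L^2(t,0,h)-u_L^2(t,p,h)=\sum_{m\ge1}m2^{-m\ep}\frac{\tau_m^{3/2}}{(\tau_m+t)^2}\,e^{-\frac{h^2}{4(\tau_m+t)}}\,\varphi\Bigl(\frac{p^2}{4(\tau_m+t)}\Bigr).
\]
All the terms are nonnegative, and the one with $m=n$ is at least $cn2^{n(1-\ep)}$ for $t\le\tau_n$. Hence $|d(T)|\ge(cn-C)b^{1+\ep}$ for $n$ large.

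By symmetry, the $C^1$ curve $\d\cD_T$ has a horizontal tangent at $\psi_T(0)$. If it were $C^{1,\ep}$, we would have $|d(T)|\lesssim b^{1+\ep}$. This proves (b).

\subsection{Optimality of the exponential rate}
A small hot disc is close to a travelling wave of the Stokes-transport system, namely the planar Hadamard--Rybczy\'nski drop, which has hyperbolic points. This limit is studied in \cite{LXY}. We give a direct proof of what we need.

\subsubsection*{One disc}
Let $B$ be the closed unit disc, $u_0:=0$ and $\theta_0:=\frac\delta r\one_{rB}$. Write $u=\delta r\,v(\delta t,x/r)$ and $\theta=\frac\delta r\,\vartheta(\delta t,x/r)$, and let $s:=\delta t$. The vorticity $\varpi$ of $v$ satisfies
\[
\lambda(\d_s+v\cdot\nabla)\varpi-\Delta\varpi=\d_1\vartheta\qquad\hbox{with }\lambda:=\delta r^2,
\]
and $\vartheta(s)$ is the indicator function of a set of area $\pi$. Let $k(x):=-x_1/(2\pi|x|^2)$ be the kernel of $(-\Delta)^{-1}\d_1$. The function $k*\vartheta$ is bounded in $L^3\cap L^4$, and the good unknown $\Gamma:=\varpi-k*\vartheta$ (used in \cite{CMX}) solves
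\[
(\d_s+v\cdot\nabla-\lambda^{-1}\Delta)\Gamma=-\int\bigl(v(x)-v(y)\bigr)\cdot\nabla k(x-y)\,\vartheta(y)\,dy.
\]
We have $|v(x)-v(y)|\lesssim\|\varpi\|_4|x-y|^{1/2}$. By the Hardy--Littlewood--Sobolev inequality, the right-hand side is thus $O(1+\|\Gamma\|_4)$ in $L^2$. The $L^p$--$L^q$ estimates of the heat equation are not affected by a divergence free drift (see \cite{CLo}), so
\[
\|\Gamma(s)\|_4\lesssim(\lambda/s)^{1/12}+\lambda^{1/4}\int_0^s(s-s')^{-1/4}\bigl(1+\|\Gamma(s')\|_4\bigr)\,ds'.
\]
Consequently $\int_0^S\|\Gamma\|_4\,ds\to0$ as $\lambda\to0$, for any fixed $S$.

Let $\cK$ be the kernel of $-\nabla^\perp\d_1\Delta^{-2}$. It is the sum of a multiple of $\log|x|$ and of a smooth homogeneous function of degree $0$, so that
\[
|\cK(z)-\cK(z')|\lesssim|z-z'|\bigl(|z|^{-1}+|z'|^{-1}\bigr).
\]
The field $v-\cK*\vartheta$ is divergence free with curl $\Gamma$, so its $C^{0,1/2}$ seminorm is $O(\|\Gamma\|_4)$. On $B$, the radial function $\Delta^{-2}\one_B$ has the form $|x|^4/64+c|x|^2+c'$. Hence, up to a constant vector, $\cK*\one_B$ equals $\frac1{16}\nabla^\perp\bigl(x_1(1-|x|^2)\bigr)$ on $B$. The flow $\Phi_s$ of the latter field preserves $B$ and its measure. On the vertical diameter it is given by $\dot b=(1-b^2)/16$. It fixes $b=\pm1$, and its derivative at $b=-1$ is $e^{s/8}$.

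Let $\phi_s$ be the flow of $v$, and
\[
d(s):=\sup_{x,y\in B}\bigl|(\phi_s(x)-\phi_s(y))-(\Phi_s(x)-\Phi_s(y))\bigr|.
\]
As both flows preserve the measure, we have for $x\in B$
\[
\int_B\bigl|\cK(\phi_s(x)-\phi_s(y))-\cK(\Phi_s(x)-\Phi_s(y))\bigr|\,dy\lesssim d(s).
\]
It follows that $d(s)\lesssim\int_0^s\bigl(d+(1+d)\|\Gamma\|_4\bigr)ds'$. Therefore $d(S)\to0$ as $\lambda\to0$.

Given $\delta$ and $S$, we can thus choose first $b_*\in]-1,1[$ and then $r\le1$ such that the function $Y(b):=r^{-1}\psi_{S/\delta}(rbe_2)\cdot e_2$ satisfies
\begin{equation}\label{three}
\frac{Y(b_*)-Y(-1)}{b_*+1}>\frac12e^{S/8}\qquad\hbox{and}\qquad Y(1)-Y(-1)<3.
\end{equation}

\subsubsection*{Infinitely many discs}
Let $\delta_n:=2^{-n}$, and choose $t_n\ge n$ such that $\delta_nt_n/8\ge|g(t_n)|+n$. Let $r_n$ be given by the above construction for $\delta=\delta_n$ and $S=\delta_nt_n$. Condition \eqref{three} involves three trajectories at time $t_n$, and it persists if their endpoints move by at most some $\rho_n>0$. We take $u_0:=0$ and
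\[
\theta_0:=\sum_{n\ge1}\frac{\delta_n}{r_n}\one_{x_n+r_nB},\qquad X_0:=\sum_{n\ge1}r_n^\ep\,\chi\Bigl(\frac{\cdot-x_n}{r_n}\Bigr)e_2,
\]
where the points $x_n$ lie on the vertical axis, at mutual distance at least $5$.

These points are chosen inductively. When $x_n\to\infty$, the $n$-th partial sum of $\theta_0$ tends weakly to the previous one. Recentred at $x_n$, it tends weakly to the $n$-th disc alone. By Lemma \ref{stab}, we can choose $x_n$ so that the three endpoints for the $n$-th disc are within $\rho_n/2$ of their positions for that disc alone, while those for each disc $i<n$ move by less than $2^{-n}\rho_i$. Applying Lemma \ref{stab} once more, we see that the solution with datum $\theta_0$ satisfies \eqref{three}, recentred at $x_n$, for every $n$.

Clearly $\theta_0\in L^1\cap L^{2,1}$ and $X_0\in\sC^\ep$. On $x_n+2r_nB$ and for $j\ge0$, separating the $n$-th disc from the others gives
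\[
|\d_{X_0}\Delta_j\theta_0|\lesssim r_n^\ep\min(2^j/r_n,\,8^jr_n)+2^j\|\theta_0\|_1\lesssim2^{j(2-\ep)}.
\]
So \eqref{N0} holds. By symmetry and \eqref{three}, $\psi_{t_n}$ maps the vertical diameter of the $n$-th disc onto a vertical segment of length less than $3r_n$. On that segment $X(t_n)=r_n^\ep Y'(b)e_2$, by \eqref{curves}. By \eqref{three}, $Y'$ takes a value above $\frac12e^{\delta_nt_n/8}$ and a value below $\frac32$. Hence
\[
\|X(t_n)\|_{\sC^\ep}\gtrsim e^{\delta_nt_n/8}-3\ge e^{|g(t_n)|+n}-3,
\]
which proves (c). \qed

\appendix
\section{Commutator estimates}

Let $\cM$ be the set of positive measures on $\R^2$ such that $\mu(B(x,r))\le r$ for all $x$ and $r$. It is invariant under translations.

\begin{lemma}\label{A1}
Let $g\in L^2$ have spectrum in $\{|\xi|\le2^{l+2}\}$, and set $g^\sharp(x):=\sup_{y\ne x}|g(x)-g(y)|/|x-y|$. Then, for all $\mu\in\cM$,
\[
\|g\|_4+\|g\|_{L^2(\mu)}+2^{-l}\|g^\sharp\|_{L^2(\mu)}\lesssim2^{l/2}\|g\|_2.
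\]
\end{lemma}
\begin{proof}
The $L^4$ bound is Bernstein's inequality. Let $g^*(x):=\sup_y|g(y)|/\br{x-y}_l$. From $g=S_{l+2}g$ we get $|g(y)|^2\lesssim4^l\int|g(z)|^2\br{y-z}_l^{-2}dz$. Since $\br{x-z}_l\le\br{x-y}_l\br{y-z}_l$, it follows that
\[
g^*(x)^2\lesssim4^l\int|g(z)|^2\br{x-z}_l^{-2}\,dz.
\]
Now $\int\br{x-z}_l^{-2}d\mu(x)\lesssim2^{-l}$, so $\|g^*\|_{L^2(\mu)}\lesssim2^{l/2}\|g\|_2$. Finally, $|g|\le g^*$ and $g^\sharp\lesssim2^lg^*+(\nabla g)^*$.
\end{proof}

\begin{lemma}\label{A2}
Let $u\in H^1$ be divergence free, $k$ a $j$-kernel and $\mu\in\cM$. Then
\[
\|R_j(k)\|_2+2^{-j}\|R_j(k)\|_\infty+\|R_j(k)\|_{L^1(\mu)}\lesssim\beta_j^2.
\]
\end{lemma}
\begin{proof}
Let $U:=S_ju$ and $h:=u-U$. By spectral localization,
\[
R_j(k)(x)=\int k(z)\bigl(U(x)-U(x-z)\bigr)\cdot\nabla S_{j+3}u(x-z)\,dz-k*(h\cdot\nabla U)(x)-\sum_i\d_ik*(h^ih)(x).
\]
Set $H:=2^{-j/2}\sum_{l<j+3}|\nabla u_l|+2^{j/2}\sum_{l\ge j}|u_l|$. By the mean value formula,
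\[
|R_j(k)(x)|\lesssim\int4^j\br z_j^{-9}H(x-z)\Bigl(H(x-z)+\int_0^1H(x-sz)\,ds\Bigr)dz.
\]
Lemma \ref{A1} shows that every translate of $H$ is $O(\beta_j)$ in $L^4$ and in $L^2(\mu)$. The bounds in $L^2$ and $L^1(\mu)$ follow from H\"older's inequality. The one in $L^\infty$ follows from Bernstein's inequality, as $R_j(k)$ has spectrum in $\{|\xi|\le2^{j+3}\}$.
\end{proof}

\begin{lemma}\label{A3}
In the setting of the proof of Proposition \ref{apriori}, let $j\ge J$, let $k$ be a $j$-kernel and let $f\in\{\theta,u\}$. Then
\begin{gather}
\|[u\cdot\nabla,\Delta_j]X\|_\infty+\|\Delta_j\d_Xu\|_\infty\lesssim E_j,\label{cX}\\
4^{-j}\|\d_X[u\cdot\nabla,k*]f\|_\infty\lesssim M(f)E_j+v_jw_j\cF(f).\label{cf}
\end{gather}
\end{lemma}
\begin{proof}
We fix $x$ and write $e:=X(x)$, $\ell:=\br{x-y}_j$, $h:=u-S_ju$, $F:=S_{j+4}f$ and $M:=M(f)$. Note that $v_jm_j\le v_jw_j\cX\le E_j$. The definition of $a_j$ gives
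\[
2^{-j}\|\nabla^2S_ju\|_\infty+2^j\|h\|_\infty+2^j\|\nabla h\|_2\lesssim a_j\le v_j.
\]
Hence, \emph{if $x$ or $y$ belongs to $\supp X$}, we have
\begin{equation}\label{p1}
|\nabla S_ju(y)|\lesssim v_j\ell\qquad\hbox{and}\qquad|u(x)-u(y)|\lesssim2^{-j}v_j\ell^2.
\end{equation}
Next, \eqref{freeze2} implies that for $J\le i\le j+4$ and all $x,y$,
\[
|\d_e\nabla S_if(y)|\lesssim m_J\|\nabla^2S_Jf\|_\infty+\ell\sum_{J\le l<i}2^l\bigl(\|\d_Xf_l\|_\infty+m_l4^l\|f_l\|_2\bigr).
\]
Combining this with \eqref{weights}, we get
\begin{equation}\label{p2}
|\d_eS_ju(x)-\d_eS_ju(y)|\lesssim\ell^2E_j\qquad\hbox{and}\qquad|\d_e\nabla F(y)|\lesssim\ell\,8^jw_j\bigl(\cF(f)+M\cX\bigr).
\end{equation}

\emph{Proof of \eqref{cX}.} Let $k_0$ be the kernel of $\Delta_j$. Since $\div u=0$ and $\int k_0=0$, we have
\begin{align*}
[u\cdot\nabla,\Delta_j]X(x)&=\int\nabla k_0(x-y)\cdot\bigl(u(x)-u(y)\bigr)\,\bigl(X(y)-e\bigr)\,dy,\\
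\Delta_j\d_Xu(x)&=\int k_0(x-y)\Bigl(\d_Xh(y)+\bigl(X(y)-e\bigr)\cdot\nabla S_ju(y)+\d_eS_ju(y)-\d_eS_ju(x)\Bigr)dy.
\end{align*}
The difference $X(y)-e$ is at most $m_j\ell$, and it vanishes unless $x$ or $y$ is in $\supp X$. Moreover $\|\d_Xh\|_\infty\le E_j$. So \eqref{cX} follows from \eqref{p1} and \eqref{p2}.

\emph{Proof of \eqref{cf}.} By spectral localization,
\[
[u\cdot\nabla,k*]f(x)=\int k(z)\bigl(u(x)-u(x-z)\bigr)\cdot\nabla F(x-z)\,dz-\sum_{\substack{m\ge j+4\\|l-m|\le2}}\sum_i\d_ik*(u_l^if_m)(x).
\]
Applying $\d_e$ at the point $x$ produces three terms:
\begin{align*}
T_1&:=\int k(x-y)\bigl(u(x)-u(y)\bigr)\cdot\d_e\nabla F(y)\,dy,\\
T_2&:=\int k(x-y)\bigl(\d_eu(x)-\d_eu(y)\bigr)\cdot\nabla F(y)\,dy,\\
T_3&:=-\sum_{l,m,i}\int\d_ik(x-y)\,\d_e(u_l^if_m)(y)\,dy.
\end{align*}

$\bullet$ By \eqref{p1} and \eqref{p2}, $|T_1|\lesssim4^jv_jw_j\bigl(\cF(f)+M\cX\bigr)$. Here we may assume that $x\in\supp X$, since $e=0$ otherwise.

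$\bullet$ By \eqref{p2} and \eqref{freeze}, $|\d_eu(x)-\d_eu(y)|\lesssim\ell^2E_j+m_j\ell|\nabla h(y)|$. We also have $\|\nabla F\|_\infty\lesssim4^jM$ and
\[
\int|k(x-y)|\,\ell\,|\nabla h(y)|\,dy\lesssim2^j\|\nabla h\|_2\lesssim v_j.
\]
Hence $|T_2|\lesssim4^jME_j$.

$\bullet$ Writing $e=X(y)+(e-X(y))$, we have at the point $y$
\[
|\d_e(u_l^if_m)|\le y_l|f_m|+|u_l|\,\|\d_Xf_m\|_\infty+m_j\ell\,|\nabla(u_l^if_m)|.
\]
We integrate the first two terms using $\|\nabla k\|_2\lesssim4^j$, and the last one using $\ell|\nabla k(x-y)|\le8^j$. This gives
\[
|T_3|\lesssim4^j\sum_{l\ge j}\Bigl(My_l+4^l\|u_l\|_2\bigl(w_l\cF(f)+2^{j-l}m_jM\bigr)\Bigr)\lesssim4^j\bigl(ME_j+a_jw_j\cF(f)\bigr),
\]
where we used \eqref{weights}. Adding the three bounds yields \eqref{cf}.
\end{proof}

\end{document}
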